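\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\PP}{\mathbb P}

\title{Why are Betti numbers roughly binomial coefficients?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Erman's upper and lower bounds on algebraic Betti numbers, in which the Boij--S\"oderberg decomposition is replaced by two dimension counts.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The degree $10$ Veronese map embeds $\PP^3$ in $\PP^{285}$ with codimension $282$. If the image were a complete intersection, its middle Betti number would be $\binom{282}{141}$, which lies between $10^{83}$ and $10^{84}$. The image is very far from being a complete intersection, and yet a theorem of Erman~\cite{erman} puts its middle Betti number between $10^{76}$ and $10^{91}$. Why should the naive guess be so good? This note gives a direct explanation.

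Questions of this kind belong to the study of asymptotic syzygies, which grew out of work of Green~\cite{green} and of Ein and Lazarsfeld~\cite{EL-asymptotic}; see~\cite{EL-progress} for a survey. Much of that subject concerns which Betti numbers vanish for a very positive embedding. The results of~\cite{erman}, which we now recall, concern their size.

\medskip

Let $k$ be any field, and set $0^0=1$. For a graded module $M$ over a polynomial ring, put $\beta_i(M)=\dim_k\Tor_i(M,k)$. If $L$ is a very ample line bundle on a projective variety $X$, then $\beta_i(X;L)$ denotes the $i$'th Betti number of the homogeneous coordinate ring of $X\subseteq\PP^{\dim|L|}$.

\begin{thm}[{\cite[Theorem 1.1]{erman}}]\label{thm:Pn}
Let $n\geq 1$ and $d\geq 2$, and put $N=\binom{n+d}{d}-n-1$.\footnote{For $d=1$ we have $N=0$, and there are no syzygies to estimate.} Then, for every $i\geq 0$,
\[
\binom{N}{i}N^{-n}\leq \beta_i(\PP^n;\cO(d))\leq \binom{N}{i}N^{n}.
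\]
\end{thm}

The estimate in the first paragraph is the case $n=3$, $d=10$, $i=141$. There is a version for every variety.

\begin{thm}[{\cite[Theorem 1.3]{erman}}]\label{thm:varieties}
Let $L$ be very ample on $X$, let $\ell=\dim|L|$, and let $r$ be the Castelnuovo--Mumford regularity of the homogeneous coordinate ring of $X\subseteq\PP^\ell$. Then, for every $i\geq 0$,
\[
\binom{\ell-\dim X}{i}\ell^{-r}\leq\beta_i(X;L)\leq\binom{\ell}{i}\ell^{r}.
\]
\end{thm}

Both statements follow quickly from the main theorem of~\cite{erman}, and it is this theorem that we prove in a new way.

\begin{thm}[{\cite[Theorem 1.5]{erman}}]\label{thm:algebraic}
Let $S=k[x_1,\dots,x_n]$, and let $M\neq 0$ be a graded $S$-module generated by finitely many elements of degree $0$. Put $c=\codim M$, $p=\pdim M$ and $r=\reg M$. Then, for every $i\geq 0$,\footnote{When $c=0$ the factor $c^{-r}$ is read as $1$, so the lower bound is $1$ for $i=0$ and $0$ for $i>0$. This is how we understand the convention in~\cite{erman}, since $M=S$ rules out any positive lower bound for $i>0$.}
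\[
\binom{c}{i}c^{-r}\leq\frac{\beta_i(M)}{\beta_0(M)}\leq\binom{p}{i}p^{r}.
\]
\end{thm}

Each inequality comes from one complex. For the upper bound we use the Koszul complex of $M$. Its differentials contain many disjoint copies of the map $x_1\colon M\to M$, and subtracting their ranks leaves at most $\binom pi$ copies of $M/x_1M$ to be counted.

For the lower bound we pull the minimal free resolution $F_\bullet$ of $M$ back to $\PP^{i-1}\times\PP^{c-i}$, along a map that misses the support of $M$. The result is exact, so the sections of its $0$'th term must be accounted for by cohomology of the other terms. After a twist by $\cO(0,i+r)$, only the $i$'th term has cohomology in the required degree. Every generator of $F_0$ supplies at least $\binom ci$ sections, and every generator of $F_i$ accounts for at most $c^r$ of them.

\medskip

How does this compare with what was known? The only earlier proof of Theorem~\ref{thm:algebraic} that we know of is Erman's. It begins with the Boij--S\"oderberg decomposition of a Betti table, conjectured in~\cite{BS1}, proved for Cohen--Macaulay modules by Eisenbud and Schreyer~\cite{ES}, and extended to all modules in~\cite{BS2}. It then optimizes the entries of pure diagrams by calculus, and estimates the extreme values with two inductive lemmas. Erman remarks that a simpler argument may well exist, particularly for the upper bound. The proof below has none of these steps. Beyond the basic properties of graded resolutions, it needs only the Koszul complex and the cohomology of line bundles on a product of two projective spaces.

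We also avoid comparing pure diagrams of different lengths. This is a delicate point in~\cite[\S4]{erman} when $M$ is not Cohen--Macaulay: there a lower bound $\binom ti t^{-r}$ with $t\geq c$ is replaced by $\binom ci c^{-r}$, although this expression can decrease with $t$ (take $i=1$ and $r=2$). Our argument confirms the bound in that case too.

The tools are borrowed. Testing a resolution against the cohomology of a vector bundle is the central idea of~\cite{ES}, developed further in~\cite{EE}. The use of products of projective spaces, mapped to a projective space by multiplying polynomials, is also from~\cite{ES}, and the direct image of our line bundle is one of the supernatural bundles constructed there. What we add is the observation that a single well-chosen line bundle isolates $\beta_i$, so that no theorem from those papers is required. Computing Betti numbers by Koszul homology is standard~\cite{green}, and estimating them through multiplication by a linear form is a familiar device; see~\cite{HMNW} and~\cite[\S1]{CHH}.

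Two other results are close. R\"omer~\cite[\S4]{roemer} uses generic initial ideals to bound $\beta_i(S/I)$ from above in terms of the regularity, in characteristic zero. For Veronese embeddings, Erman points to a sketch after~\cite[Conjecture 3.2]{EL-progress}, based on~\cite{EEL}, which leads to bounds resembling Theorem~\ref{thm:Pn}. Neither gives Theorem~\ref{thm:algebraic}.

We collect the standard facts that we need in \S\ref{sec:background}. The two dimension counts occupy \S\ref{sec:numerics}, and the theorems are deduced in \S\ref{sec:proofs}. A few examples follow in \S\ref{sec:examples}.

\section{Background on resolutions and line bundles}\label{sec:background}

Let $S$, $M$, $c$, $p$ and $r$ be as in Theorem~\ref{thm:algebraic}, and abbreviate $\beta_i=\beta_i(M)$ and $\beta_{i,j}=\dim_k\Tor_i(M,k)_j$. Extending $k$ changes none of these numbers, so we assume from now on that $k$ is algebraically closed. Since $M$ is generated in degree $0$ and has regularity $r$, the terms of its minimal free resolution are
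\begin{equation}\label{eqn:resolution}
F_0=S^{\beta_0}\qquad\text{and}\qquad F_j=\bigoplus_{a=0}^{r}S(-j-a)^{\beta_{j,j+a}}.
\end{equation}
The number $\beta_{i,i+a}$ is also the dimension of the middle homology of the Koszul complex
\begin{equation}\label{eqn:koszul}
\textstyle\bigwedge^{i+1}k^n\otimes M_{a-1}\longrightarrow\bigwedge^{i}k^n\otimes M_{a}\longrightarrow\bigwedge^{i-1}k^n\otimes M_{a+1};
\end{equation}
see~\cite[Proposition 2.7]{eisenbud}. In the usual basis, indexed by subsets $A\subseteq\{1,\dots,n\}$, the differential sends $e_A\otimes u$ to $\sum_{s\in A}\pm\, e_{A\setminus\{s\}}\otimes x_su$.

For $m,a\geq 0$, the coefficient $\binom{m+a}{a}$ counts the monomials of degree at most $a$ in $m$ variables, and also those of degree exactly $a$ in $m+1$ variables. Each of the latter is a product of $a$ variables, so
\begin{equation}\label{eqn:monomials}
\binom{m+a}{a}\leq (m+1)^a.
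\end{equation}

Finally, write $h^q=\dim_kH^q$. The following facts about $\PP^m$ are in~\cite[Theorem III.5.1]{hartshorne}; they hold trivially for $m=0$.
\begin{itemize}
\item[(a)] If $e<0$, then $H^q(\PP^m,\cO(e))=0$ for all $q\neq m$.
\item[(b)] If $e\geq -m$, then $H^q(\PP^m,\cO(e))=0$ for all $q\neq 0$.
\item[(c)] If $a\geq 0$, then $h^0(\PP^m,\cO(a))=h^m(\PP^m,\cO(-m-1-a))=\binom{m+a}{a}$.
\end{itemize}
On a product we have the K\"unneth formula
\[
h^q(\PP^m\times\PP^{m'},\cO(e,e'))=\sum_{s+t=q}h^s(\PP^m,\cO(e))\cdot h^t(\PP^{m'},\cO(e')).
\]

\section{Numerics of two complexes}\label{sec:numerics}

The first lemma will give the upper bound.

\begin{lemma}\label{lem:upper}
For $1\leq i\leq n$ we have
\[
\beta_i\leq\binom ni\sum_{a=0}^r\dim_k(M/x_1M)_a.
\]
\end{lemma}

\begin{proof}
Let $\rho_a$ be the rank of $x_1\colon M_{a-1}\to M_a$. In either map of~\eqref{eqn:koszul}, keep only the summands of the source whose index contains $1$, and the summands of the target whose index does not. The resulting submatrix is block diagonal, and each block is multiplication by $\pm x_1$. There are $\binom{n-1}{i}$ blocks for the first map and $\binom{n-1}{i-1}$ for the second. The rank of a matrix is at least that of any submatrix, so
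\[
\beta_{i,i+a}\leq\binom ni\dim_kM_a-\binom{n-1}{i}\rho_a-\binom{n-1}{i-1}\rho_{a+1}.
\]
Now sum over $0\leq a\leq r$. Since $\rho_0=0$ we have $\sum_{a=0}^r\rho_{a+1}\geq\sum_{a=0}^r\rho_a$, and Pascal's rule gives
\[
\beta_i\leq\binom ni\sum_{a=0}^r(\dim_kM_a-\rho_a)=\binom ni\sum_{a=0}^r\dim_k(M/x_1M)_a.\qedhere
\]
\end{proof}

The second lemma will give the lower bound.

\begin{lemma}\label{lem:lower}
For $1\leq i\leq c$ we have
\[
\binom{c+r}{c-i}\beta_0\leq\sum_{a=0}^r\binom{i-1+a}{a}\binom{c-i+r-a}{r-a}\beta_{i,i+a}.
\]
\end{lemma}

\begin{example}
Take $M=k[x,y]/(x^2,y^2)$ and $i=1$, so that $c=r=2$. Sheafifying the resolution and twisting by $i+r=3$ gives an exact sequence
\[
0\to\cO(-1)\to\cO(1)^2\to\cO(3)\to 0
\]
on $\PP^1$. As $H^1(\cO(-1))=0$, we get $h^0(\cO(3))\leq 2h^0(\cO(1))$. This is the inequality of the lemma, which here reads $4\leq 4$.
\end{example}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
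The support of $\widetilde M$ in $\PP^{n-1}$ has dimension $n-1-c$ (it is empty if $c=n$), so a general linear subspace $\PP^{c-1}\subseteq\PP^{n-1}$ misses it. View a point of $\PP^m$ as a nonzero polynomial in one variable of degree at most $m$, up to scalar. A product of nonzero polynomials is nonzero, so multiplication defines a morphism
\[
\mu\colon Y=\PP^{i-1}\times\PP^{c-i}\longrightarrow\PP^{c-1}\subseteq\PP^{n-1}.
\]
It is given by bilinear forms, so $\mu^*\cO(1)=\cO(1,1)$.

Away from the support of $\widetilde M$, the complex $\widetilde F_\bullet$ is a bounded exact complex of vector bundles. It is therefore locally split there, and its pullback to $Y$ is exact. Twisting this pullback by $\cO(0,i+r)$ and using~\eqref{eqn:resolution}, we obtain an exact sequence
\[
\cdots\to\cG_2\to\cG_1\to\cG_0\to 0,\qquad
\cG_j=\bigoplus_{a=0}^r\cO(-j-a,\ i+r-j-a)^{\beta_{j,j+a}}.
\]
Put $\cZ_0=\cG_0$, and $\cZ_j=\ker(\cG_j\to\cG_{j-1})$ for $j\geq1$. The sequence $0\to\cZ_j\to\cG_j\to\cZ_{j-1}\to0$ shows that $h^{j-1}(\cZ_{j-1})\leq h^{j-1}(\cG_j)+h^j(\cZ_j)$. As $\cZ_j=0$ for $j>p$, these inequalities add up to
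\begin{equation}\label{eqn:chase}
h^0(\cG_0)\leq\sum_{j\geq1}h^{j-1}(\cG_j).
\end{equation}

We claim that only the term $j=i$ can be nonzero. The terms with $j>c$ vanish because $\dim Y=c-1$. For $1\leq j\leq c$ and $0\leq a\leq r$ we have
\[
-j-a<0\qquad\text{and}\qquad i+r-j-a\geq-(c-i).
\]
By (a) on $\PP^{i-1}$, (b) on $\PP^{c-i}$ and the K\"unneth formula, $\cG_j$ then has cohomology only in degree $i-1$. This proves the claim.

Thus~\eqref{eqn:chase} says that $h^0(\cG_0)\leq h^{i-1}(\cG_i)$, that is,
\[
h^0(\cO(0,i+r))\cdot\beta_0\leq\sum_{a=0}^r h^{i-1}(\cO(-i-a,\,r-a))\cdot\beta_{i,i+a}.
\]
By (c) and the K\"unneth formula, this is the stated inequality.
\end{proof}

\section{Proofs of Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
For $i=0$ the assertion is $c^{-r}\leq1\leq p^r$, which is clear (if $p=0$, then $M$ is free and $r=0$). So let $i\geq1$.

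{\bf Upper bound:} We may assume $i\leq p$, since otherwise $\beta_i=0$. By the Auslander--Buchsbaum formula, $M$ has depth $n-p$. Since $k$ is infinite, there is an $M$-regular sequence of $n-p$ linear forms. Reducing $S$ and $M$ modulo this sequence preserves the graded Betti numbers, and hence $p$ and $r$, so we may assume that $n=p$. Then $M/x_1M$ is a quotient of $k[x_2,\dots,x_p]^{\beta_0}$. Lemma~\ref{lem:upper} and~\eqref{eqn:monomials} give
\[
\beta_i\leq\binom pi\binom{p-1+r}{r}\beta_0\leq\binom pi\,p^r\beta_0.
\]

{\bf Lower bound:} We return to the original $S$ and $M$. We may assume $i\leq c$, since otherwise $\binom ci=0$. Both $i$ and $c-i+1$ are then at most $c$. Lemma~\ref{lem:lower} and~\eqref{eqn:monomials} give
\[
\binom ci\beta_0\leq\binom{c+r}{c-i}\beta_0\leq\sum_{a=0}^r i^a(c-i+1)^{r-a}\beta_{i,i+a}\leq c^r\beta_i.\qedhere
\]
\end{proof}

The geometric statements now follow as they do in~\cite{erman}. We include the deductions for completeness.

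\begin{proof}[Proof of Theorem~\ref{thm:Pn}]
The homogeneous coordinate ring is $R=\bigoplus_{e\in\mathbb Z}H^0(\PP^n,\cO(de))$. Its local cohomology at the homogeneous maximal ideal $\mathfrak m$ therefore satisfies $H^0_{\mathfrak m}(R)=H^1_{\mathfrak m}(R)=0$ and $H^{q+1}_{\mathfrak m}(R)_e=H^q(\PP^n,\cO(de))$ for $q\geq1$. By (a) and (b), the last group vanishes unless $q=n$ and $e\leq-1$. Hence $R$ is Cohen--Macaulay, so $\pdim R=\codim R=N\geq 1$. Moreover, by~\cite[Theorem 4.3]{eisenbud},
\[
\reg R=\max\{q+e : H^q_{\mathfrak m}(R)_e\neq0\}\leq n.
\]
Now apply Theorem~\ref{thm:algebraic} to $R$, for which $\beta_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:varieties}]
The homogeneous coordinate ring is a cyclic module of positive depth over a polynomial ring in $\ell+1$ variables. Thus $p\leq\ell$ by the Auslander--Buchsbaum formula, while $c=\ell-\dim X\leq\ell$. It follows that $\binom pi p^r\leq\binom\ell i\ell^r$ and $c^{-r}\geq\ell^{-r}$, so Theorem~\ref{thm:algebraic} gives the result.
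\end{proof}

\section{Examples}\label{sec:examples}

The two lemmas are somewhat more precise than Theorem~\ref{thm:algebraic}, as the following examples show. Nothing above depends on them.

\begin{example}
Both lemmas can be equalities, for every $n\geq1$ and $r\geq0$. Take $i=n$. For $M=S/(x_1,\dots,x_n)^{r+1}$, the number $\beta_n$ is the dimension $\binom{n-1+r}{r}$ of the socle, and this is also the length of $M/x_1M$. So equality holds in Lemma~\ref{lem:upper}. The graded $k$-dual of this module, shifted to be generated in degree $0$, has $c=n$, regularity $r$, $\beta_0=\binom{n-1+r}{r}$ and $\beta_n=\beta_{n,n+r}=1$. It gives equality in Lemma~\ref{lem:lower}.
\end{example}

\begin{example}
For the degree $5$ Veronese surface we have $c=p=18$ and $r=2$. As recorded in~\cite{erman}, here $\beta_7=417690$, while Theorem~\ref{thm:Pn} gives $99\leq\beta_7\leq10310976$. Lemma~\ref{lem:lower} reads
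\[
167960\leq78\,\beta_{7,7}+84\,\beta_{7,8}+28\,\beta_{7,9},
\]
which gives $\beta_7\geq2000$. An Artinian reduction of the coordinate ring has Hilbert function $(1,18,6)$, so Lemma~\ref{lem:upper} gives $\beta_7\leq\binom{18}{7}(1+17+6)=763776$.
\end{example}

\begin{thebibliography}{HMNW03}

\bibitem[BS08]{BS1}
M.~Boij and J.~S\"oderberg, \emph{Graded Betti numbers of Cohen--Macaulay modules and the multiplicity conjecture}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 85--106.

\bibitem[BS12]{BS2}
M.~Boij and J.~S\"oderberg, \emph{Betti numbers of graded modules and the multiplicity conjecture in the non-Cohen--Macaulay case}, Algebra Number Theory \textbf{6} (2012), 437--454.

\bibitem[CHH04]{CHH}
A.~Conca, J.~Herzog, and T.~Hibi, \emph{Rigid resolutions and big Betti numbers}, Comment. Math. Helv. \textbf{79} (2004), 826--839.

\bibitem[EEL16]{EEL}
L.~Ein, D.~Erman, and R.~Lazarsfeld, \emph{A quick proof of nonvanishing for asymptotic syzygies}, Algebr. Geom. \textbf{3} (2016), 211--222.

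\bibitem[EL12]{EL-asymptotic}
L.~Ein and R.~Lazarsfeld, \emph{Asymptotic syzygies of algebraic varieties}, Invent. Math. \textbf{190} (2012), 603--646.

\bibitem[EL18]{EL-progress}
L.~Ein and R.~Lazarsfeld, \emph{Syzygies of projective varieties of large degree: recent progress and open problems}, Algebraic geometry: Salt Lake City 2015, Proc. Sympos. Pure Math., vol.~97.1, Amer. Math. Soc., 2018, pp.~223--242.

\bibitem[Eis05]{eisenbud}
D.~Eisenbud, \emph{The geometry of syzygies}, Graduate Texts in Mathematics, vol.~229, Springer, 2005.

\bibitem[EE17]{EE}
D.~Eisenbud and D.~Erman, \emph{Categorified duality in Boij--S\"oderberg theory and invariants of free complexes}, J. Eur. Math. Soc. \textbf{19} (2017), 2657--2695.

\bibitem[ES09]{ES}
D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

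\bibitem[Erm25]{erman}
D.~Erman, \emph{About how large are algebraic Betti numbers?}, arXiv:2506.08133.

\bibitem[Gre84]{green}
M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984), 125--171.

\bibitem[HMNW03]{HMNW}
T.~Harima, J.~Migliore, U.~Nagel, and J.~Watanabe, \emph{The weak and strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra \textbf{262} (2003), 99--126.

\bibitem[Har77]{hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem[R\"om07]{roemer}
T.~R\"omer, \emph{Betti numbers and shifts in minimal graded free resolutions}, arXiv:math/0701190.

\end{thebibliography}
\end{document}
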